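\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ass}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\MI}{\mathsf I}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Av}{\operatorname{Av}_n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\begin{center}
{\Large\textbf{Sharp Concentration Bounds for Partially Observed Chaotic Systems}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the long-time error of the filter and the smoother for a smooth deterministic system observed with Gaussian noise of small variance $\ep^2$. Under a detectability condition, and for any prior density, we show that the optimal filter attains the Cram\'er--Rao bound on average over an infinite time horizon. No hyperbolicity or invariant measure is assumed. At every noise level, the filter concentrates in time average if and only if the top Lyapunov exponent is non-positive in probability. For the smoother we prove a lower bound in terms of the stable subspaces at Lyapunov regular points, and give conditions under which it is attained. An example shows that volume contraction cannot replace regularity. For the Lorenz 63 equations with the classical parameters all hypotheses are verified: with observations $h$ time units apart, the observed part of the filter has mean square error $(2\lambda^+h+O(h^2))\ep^2+o(\ep^2)$, where $\lambda^+$ is the positive Lyapunov exponent.
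\end{abstract}

\section{Introduction}

In data assimilation one observes a deterministic system with noise, and estimates its current state (filtering) or its initial state (smoothing). A basic question is how accurate these estimates can become as observations accumulate. Paulin, Jasra, Crisan and Beskos \cite{PJCB} showed that, for the geometric model of the Lorenz equations with uniform noise of size $\ep$, the supports of the smoother and of the filter keep an expected diameter of at least a constant times $\ep$. For the filter this was shown along a subsequence of times. They extended these bounds to systems that possess \emph{leaf sets} and \emph{anti-leaf sets}, and left the verification of those assumptions open for the Lorenz 63 and Lorenz 96 equations. Their upper bounds for the filter have constants that grow exponentially in time.

In this paper we replace these bounds by exact asymptotics, for the posterior variance rather than the support. Our main result, Theorem \ref{main}, states that the error covariance of the optimal filter agrees, to first order in $\ep^2$ and on average over time, with that of the Kalman filter linearised along the true path. It applies to every detectable smooth system with a trapping ball. The lower bounds that come with it hold for every observation matrix, and need no anti-leaf sets. For the smoother, Theorem \ref{smooth} replaces leaf sets by the existence of Lyapunov exponents, and identifies the constant.

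The results have two limitations. Those for the filter concern time averages. Those for the smoother need Lyapunov regularity on a set of positive probability, which we verify for Lorenz 63 but not for Lorenz 96. Proposition \ref{counter} shows that this hypothesis cannot be dropped for smooth dissipative systems.

Section \ref{secfilter} treats the filter and Section \ref{secsmoother} the smoother. The two Lorenz models are considered in Section \ref{secapp}. Three technical lemmas are proved in the Appendix.

\subsection{Preliminaries}

Consider the equation $du/dt=F(u)$, where $F$ is a $C^\infty$ vector field on $\R^d$ whose flow $\Psi_t$, $t\ge0$, maps a closed ball $\mathcal B$ into itself. This includes the quadratic systems of \cite{PJCB}. After modifying $F$ away from $\mathcal B$, we may suppose that it has compact support. Fix $h>0$ and write
\[
f=\Psi_h,\qquad v_k=f^k(v),\qquad J_k(v)=Df^k(v).
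\]
Let $\Gamma\ge2$ bound $\|Df\|$ on $\R^d$, and let $G=\max_{\mathcal B}\|DF\|$. Then $f$ is $e^{Gh}$-Lipschitz on $\mathcal B$.

The initial point $u$ has a density $q$ on $\mathcal B$. The observations are
\[
Y_k=Hu_k+\ep Z_k,\qquad k\ge0,
\]
where $H\ne0$ is a $d_o\times d$ matrix and the $Z_k$ are i.i.d.\ and independent of $u$. They are standard Gaussian unless stated otherwise. Let $\F_k=\sigma(Y_0,\dots,Y_k)$ and $m_k=\E(u_k|\F_k)$. The errors of the filter and the smoother are
\[
e^{\rm fi}_k=\E|u_k-m_k|^2,\qquad e^{\rm sm}_k=\E|u-\E(u|\F_k)|^2 .
\]
We write $\Av a_k=n^{-1}\sum_{k=1}^na_k$, and use $\Ent$ for entropy and $\MI$ for mutual information. Inequalities between symmetric matrices are in the sense of quadratic forms. The constant $C$ may change from line to line.

We measure the instability of the system by
\[
K_n=\sum_{k=0}^nJ_k^TJ_k,\qquad \Lambda_n=\frac1{2nh}\E\log\det K_n(u).
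\]
Since $I\le K_n\le K_{n+1}\le(1+\Gamma^2)K_n$, the sequence $\Lambda_n$ is non-negative and bounded. A point $v$ is \emph{regular} (forward regular in the sense of Lyapunov, see \cite{BP}) if there is a basis $e_1,\dots,e_d$ such that the limits
\[
\lambda_p(v)=\lim_{k\to\infty}\frac1{kh}\log|J_k(v)e_p|\quad\text{exist, and}\quad
\lim_{k\to\infty}\frac1{kh}\log\det J_k(v)=\sum_p\lambda_p(v).
\]
Its stable subspace $E^s(v)$ is spanned by the $e_p$ with $\lambda_p(v)<0$.

\begin{lem}[Meaning of $\Lambda_n$]\label{lemLambda}
At a regular point, $(2nh)^{-1}\log\det K_n\to\sum_p\max(\lambda_p,0)$. In general, $\Lambda_n\to0$ if and only if $n^{-1}\log^+\|J_n(u)\|\to0$ in probability.
\end{lem}
\begin{proof}
Hadamard's inequality in the basis $(e_p)$ gives the upper bound in the first claim. For the lower bound, let $\mathcal P=\{p:\lambda_p>0\}$ and use
\[
\det K_n\ge\det(I+J_n^TJ_n)\ge c\Big|\bigwedge_{p\in\mathcal P}J_ne_p\Big|^2\ge c'(\det J_n)^2\prod_{p\notin\mathcal P}|J_ne_p|^{-2}.
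\]
The second claim follows from $I+J_n^TJ_n\le K_n\le(n+1)\max_{k\le n}\|J_k\|^2I$. Indeed, for any $\theta>0$, restricting the maximum to the times $\lfloor j\theta n\rfloor$ changes its logarithm by at most $C(\theta n+1)$.
\end{proof}

We shall use the identity of Guo, Shamai and Verd\'u \cite{GSV}. If $X$ is bounded and $Z$ is standard Gaussian and independent of $X$ and of a $\sigma$-field $\mathcal A$, then
\begin{equation}\label{immse}
\MI(X;X+Z|\mathcal A)=\frac12\int_0^1\E\big|X-\E(X|\mathcal A,\sqrt sX+Z)\big|^2ds ,
\end{equation}
and the integrand is non-increasing in $s$.

\subsection{Comparison with earlier work}

The lower bounds of \cite{PJCB} hold conditionally on almost every initial point, whereas ours involve an average over the prior. The geometric model is only piecewise smooth, so our theorems do not contain those of \cite{PJCB} for that model. They apply to the Lorenz equations themselves.

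Sanz-Alonso and Stuart \cite{SS} proved upper bounds of order $\ep^2$ for the filter, uniformly in time; see also \cite{LSSS}. Gaussian approximations of the filter and the smoother on a fixed time interval were obtained in \cite{PJCB2}. In the present paper the number of observations tends to infinity before the noise tends to zero. Long-time results under hyperbolicity or expansiveness assumptions are in \cite{Lalley,LN,OKB}. Taylor \cite{Taylor} identified the Cram\'er--Rao bound for a deterministic system with a Riccati equation, whose long-time behaviour is studied in \cite{Boc}. We know of no earlier proof that this bound is attained over an infinite horizon for a general nonlinear system.

The relation between information and filtering error goes back to Duncan \cite{Duncan}, and was used to bound filtering errors in \cite{Wan}. For the connection between zero entropy and perfect filtering of stationary processes, see \cite{FPW}. Our charts come from the work of Yomdin \cite{Yomdin} and Gromov \cite{Gromov}. Their use in bounding entropy from below by Lyapunov exponents at Lebesgue typical points is due to Burguet \cite{Bur20}; see also \cite{BOB}. Proposition \ref{proplow} is a version of that argument. The main new step is Lemma \ref{lemside}, which provides the matching upper bound. The discs used for the smoother are a finite-time version of Pesin's stable manifolds \cite{BP}.

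\section{Bounds for the filter}\label{secfilter}

\subsection{Results}

For the upper bounds we make the following assumption.

\begin{ass}\label{det}
There are $C<\infty$ and $\rho\in(0,1)$ such that for all $v,w\in\mathcal B$ and $k\ge0$,
\[
|v_k-w_k|^2\le C\Big(\rho^k|v-w|^2+\sum_{p=0}^k\rho^{k-p}|H(v_p-w_p)|^2\Big).
\]
\end{ass}

This is a standard form of detectability: two paths that look alike must approach each other. It always holds when $H$ is injective, and we check it for partially observed Lorenz models in Section \ref{secapp}. Define
\[
\I_k=I+\sum_{p=0}^kJ_p^TH^THJ_p,\qquad P_k=J_k\I_k^{-1}J_k^T .
\]
Apart from the regularising term $I$, the matrix $\ep^{-2}\I_k(u)$ is the Fisher information, and $\ep^2P_k(u)$ is the Cram\'er--Rao bound for $u_k$. It is also the covariance of the Kalman filter linearised along the true path.

\begin{theorem}[The filter attains the Cram\'er--Rao bound]\label{main}
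Under Assumption \ref{det}, for every prior density,
\begin{gather}
\lim_{\ep\to0}\limsup_{n\to\infty}\Av\E\Big\|\ep^{-2}\E\big[(m_k-u_k)(m_k-u_k)^T\big|u\big]-P_k(u)\Big\|=0,\label{main1}\\
\lim_{\ep\to0}\limsup_{n\to\infty}\big|n^{-1}\MI(u;Y_0,\dots,Y_n)-h\Lambda_n\big|=0.\label{main2}
\end{gather}
\end{theorem}

The next result covers all noise levels.

\begin{theorem}[Concentration of the filter]\label{dich}
\begin{enumerate}
\item[(a)] Under Assumption \ref{det} there is a constant $C$ such that for every $\ep>0$, as $n\to\infty$,
\[
\Av\E|H(m_k-u_k)|^2\le2h\ep^2\Lambda_n+o(1),\qquad \Av e_k^{\rm fi}\le C\ep^2\Lambda_n+o(1).
\]
\item[(b)] For every $H$,
\[
\liminf_{\ep\to0}\liminf_{n\to\infty}\Big(\ep^{-2}\Av e^{\rm fi}_k-\frac{2h\Lambda_n}{e^{2Gh}\|H\|^2}\Big)\ge0 .
\]
Moreover, if $\Av e_k^{\rm fi}\to0$ for some $\ep>0$, then $\Lambda_n\to0$.
\end{enumerate}
\end{theorem}

Thus a detectable system has a filter that concentrates in time average exactly when $\Lambda_n\to0$, whatever the noise level. We also obtain a bound in the setting of \cite[Theorems 2.4 and 3.2]{PJCB}.

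\begin{theorem}[Lower bound for uniform noise]\label{unif}
Let the $Z_k$ be uniform on $[-1,1]^{d_o}$, and let $\Delta_k$ be the diameter of the support of the filter at time $k$. For every $H$,
\[
\liminf_{\ep\to0}\liminf_{n\to\infty}\Big(\ep^{-1}\Av\E\Delta_k-\frac{2h\Lambda_n}{d_oe^{Gh}\|H\|}\Big)\ge0 .
\]
\end{theorem}

The proof of Theorem \ref{main} has three parts. We first show that the observations carry information at rate at least $h\Lambda_n$. We then show that a small amount of side information confines $u_k$ to an ellipsoid comparable to the Cram\'er--Rao one, so that a Kalman filter can be run. The two information rates nearly agree, and this forces the optimal filter to be close to that Kalman filter.

\subsection{A lower bound on the information}\label{seccharts}

Let $\square=(0,1)^d$. For a $C^r$ map $\tau$ on $\square$, put $\|\tau\|_r=\max_{1\le j\le r}\sup\|D^j\tau\|$, with Euclidean norms throughout. The following lemma is proved in Section \ref{appY}.

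\begin{lem}[Reparametrisation]\label{lemY}
Let $r\ge2$, $L\ge1$, and let $\tau:\square\to\R^D$ satisfy $\|\tau\|_r\le L$. There is a constant $C$, depending only on $d$ and $r$, such that the following hold.
\begin{enumerate}
\item[(a)] For $y\in\R^D$ and $\beta\ge1$, the set $\{|\tau-y|\le\beta\}$ is covered by the images of at most $C\beta^dL^{d/r}$ maps $\psi:\square\to\square$ of class $C^r$ with $\|D\psi\|\le1/2$ and $\|\tau\circ\psi\|_r\le1$.
\item[(b)] If $D=d$, then $\tau(\{\|D\tau\|\le1\})$ is covered by at most $CL^{d/(r-1)}$ sets of diameter at most $3\sqrt d$.
\end{enumerate}
\end{lem}

Fix $\kappa>0$, and choose $r$ with $d\log\Gamma/(r-1)\le\kappa/2$. Let $\ell$ be large, and then let $\delta\le1/2$ be small. Take a cubic grid of mesh $\delta$, and let $c_k$ be the open cell that contains $u_k$, which exists almost surely. We construct charts $\varphi_j:\square\to\R^d$, depending on $u$, such that for $b=j\ell$,
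\begin{equation}\label{chart}
u\in\varphi_j(\square),\qquad\|f^b\circ\varphi_j\|_r\le\delta,\qquad D\varphi_j^T\,(K_b\circ\varphi_j)\,D\varphi_j\le2\delta^2I .
\end{equation}
Let $\varphi_0$ be the homothety onto $c_0$. Given $\varphi_j$, let $g=(f,f^2,\dots,f^\ell)$ and $\tau=\delta^{-1}g\circ f^b\circ\varphi_j$. We have $\|Dg\|\le2\Gamma^\ell$. In the chain rule, the terms involving higher derivatives of $g$ carry an extra factor $\delta$. Hence $\|\tau\|_r\le3\Gamma^\ell$ if $\delta$ is small in terms of $r$ and $\ell$.

Apply Lemma \ref{lemY}(a) with $\beta=\sqrt{d\ell}$, taking for $\delta y$ the list of centres of $c_{b+1},\dots,c_{b+\ell}$. Let $\varphi_{j+1}$ be the first of the maps $\varphi_j\circ\psi$ whose image contains $u$. Then \eqref{chart} persists. For its last part, use $K_{b+\ell}=K_b+J_b^TDg^TDg\,J_b$, which gives the bound $2\delta^2/4+\delta^2$. If $\ell$ is large, then
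\begin{equation}\label{children}
\text{given $\varphi_j$ and $c_{b+1},\dots,c_{b+\ell}$, there are at most $e^{\kappa\ell}$ possibilities for $\varphi_{j+1}$.}
\end{equation}

Let $\omega(x)$ be the largest entropy of a $\mathbb Z^d$-valued random vector whose $\ell^1$ norm has mean at most $\sqrt d\,x$. This function is concave and increasing, and $\omega(0+)=0$. If the grid is translated at random, the expected $\ell^1$ distance between the indices of the cells of $u_k$ and $m_k$ is at most $\sqrt d\,\E|u_k-m_k|/\delta$. For each $n$ we can therefore position the grid so that
\begin{equation}\label{grid}
\Av\Ent(c_k|\F_k)\le\omega\big(\Av\E|u_k-m_k|/\delta\big).
\end{equation}

\begin{prop}[Lower bound on the information]\label{proplow}
For every $\kappa>0$ and all sufficiently small $\delta$, for any $H$ and any noise distribution, as $n\to\infty$,
\[
n^{-1}\MI(u;Y_0,\dots,Y_n)\ge h\Lambda_n-\kappa-\omega\big(\Av\E|u_k-m_k|/\delta\big)-o(1).
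\]
\end{prop}
\begin{proof}
Suppose that $n=j\ell$, and let $c=(c_0,\dots,c_n)$. By \eqref{chart} and the area formula, the integral of $(\det K_n)^{1/2}$ over $\varphi_j(\square)$ is at most $(2\delta^2)^{d/2}\le1$. By \eqref{children}, its integral over the points with a given value of $c$ is at most $e^{\kappa n}$. Writing $p(c)$ for the probability of that value, we get
\[
\E\big[(\det K_n(u))^{1/2}\,p(c)/q(u)\big]\le e^{\kappa n}.
\]
By Markov's inequality, $\frac12\log\det K_n(u)\le-\log p(c)+\kappa n+\sqrt n$ outside an event of probability $o(1)$. Since $\log\det K_n\le Cn$, it follows that $\Ent(c)\ge nh\Lambda_n-\kappa n-o(n)$. This extends to all $n$, because $\log\det K_n$ has bounded increments. Finally, $\MI(u;Y_0,\dots,Y_n)\ge\Ent(c)-\sum_{k\le n}\Ent(c_k|\F_k)$, and we apply \eqref{grid}.
\end{proof}

\subsection{Localising the signal}

In this subsection and the next, Assumption \ref{det} is in force. Differentiating it gives, for $v\in\mathcal B$,
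\begin{equation}\label{lindet}
|J_k(v)\xi|^2\le C\Big(\rho^k|\xi|^2+\sum_{p=1}^k\rho^{k-p}|HJ_p(v)\xi|^2\Big).
\end{equation}
Summing over $k$, we see that on $\mathcal B$
\begin{equation}\label{compare}
C^{-1}K_n\le\I_n\le CK_n,\qquad\text{and hence}\qquad P_n\le CI .
\end{equation}
Let $v\in\mathcal B$ minimise $\sum_{p\le i}\rho^{i-p}|Hv_p-Y_p|^2$. Assumption \ref{det} shows that $|v_i-u_i|^2\le C(\rho^i+\ep^2\sum_{p\le i}\rho^{i-p}|Z_p|^2)$. By Jensen's inequality,
\begin{equation}\label{fourth}
\E|u_i-\E(u_i|\F_k)|^4\le C(\ep^4+\rho^{2i})\qquad\text{for }i\le k.
\end{equation}
Put $Q_i=\sum_{p=1}^iJ_p^TH^THJ_p$. The definition of $P_k$ gives $P_{b+i}(u)=R_i(u_b,P_b(u))$, where
\[
R_i(x,P)=J_i(x)P\,(I+Q_i(x)P)^{-1}J_i(x)^T .
\]

\begin{lem}[Side information]\label{lemside}
Given $\kappa>0$, there is an $M\ge1$ such that the following holds for all large $\ell$, and then for all small $\ep$. For each $n$ there are finitely valued functions $\Theta_0,\Theta_1,\dots$ of $u$ such that
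\begin{equation}\label{cost}
\sum_{j\ell\le n}\Ent(\Theta_j|\Theta_0,\dots,\Theta_{j-1},\F_{j\ell})\le4\kappa n+o(n).
\end{equation}
Moreover, $\Theta_0,\dots,\Theta_j$ determine a point $x\in\mathcal B$ and a matrix $S$ such that, with $b=j\ell$ and $\xi=(u_b-x)/\ep$,
\begin{equation}\label{ellipse}
\xi\xi^T\le S,\qquad2P_b(u)\le S\le CM^2\big(P_b(u)+\Gamma^{-2\ell}I\big).
\end{equation}
The constant $C$ does not depend on $\kappa$, $M$, $\ell$ or $\ep$.
\end{lem}
\begin{proof}
Use the construction of Section \ref{seccharts} with $\delta=M\ep$. By \eqref{fourth}, we can choose $M$ so that the right side of \eqref{grid} is at most $\kappa$ for large $n$. Let $\eta=\Gamma^{-2\ell}$. The variable $\Theta_j$ has four parts, each of which contributes at most $\kappa n+o(n)$ to \eqref{cost}. The first part lists the cells $c_k$ with $b-\ell<k\le b$, and the second is $\varphi_j$. Their contributions are bounded by \eqref{grid} and \eqref{children}.

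The third part specifies the matrices $P_k$ to precision $\eta$. Let $N$ be a large multiple of $\ell$. Whenever $b$ is a multiple of $N$, let $z$ be the centre of $c_b$, and record the matrices $R_i(z,P_b(u))$, $0\le i<N$, with their entries rounded down to multiples of $\eta/(2d)$. Call them $\bar P_{b+i}$. If $\ep$ is small in terms of $N$ and $\eta$, uniform continuity gives $\|\bar P_{b+i}-P_{b+i}(u)\|\le\eta$.

We count these records for a given $z$. Each entry of $R_i(z,P)$ is a ratio of polynomials of degree at most $d$ in the entries of $P$, with a positive denominator. By \eqref{compare}, only $C/\eta$ rounded values can occur for each entry. So the record is determined by the signs of $CN/\eta$ polynomials of degree at most $d$, in at most $d^2$ variables. A family of $m$ such polynomials has at most $(Cm)^{d^2}$ sign patterns \cite{PR}. The record therefore has entropy at most $d^2\log(CN/\eta)$, which is at most $\kappa N$ for large $N$.

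For the fourth part, let $\bar S=\bar P_b+2\eta I$ and $\sigma=f^b\circ\varphi_j$. Then $P_b+\eta I\le\bar S\le P_b+3\eta I$. At a point $t$ with $\varphi_j(t)=u$, \eqref{chart} and \eqref{compare} give $D\varphi_j^T\I_bD\varphi_j\le C_1\delta^2I$, with $C_1\ge1$. Equivalently, $D\varphi_jD\varphi_j^T\le C_1\delta^2\I_b^{-1}$. Hence
\[
D\sigma(t)D\sigma(t)^T\le C_1\delta^2P_b(u)\le C_1\delta^2\bar S .
\]
Thus $\tau=(C_1\delta^2\bar S)^{-1/2}\sigma$ satisfies $\|D\tau(t)\|\le1$ and $\|\tau\|_r\le\Gamma^\ell$. By Lemma \ref{lemY}(b), for large $\ell$ the point $u_b$ lies in one of at most $e^{\kappa\ell}$ closed sets, determined by $\varphi_j$ and $\bar S$. Each has diameter at most $3\sqrt{dC_1}\,\delta$ in the norm $|\bar S^{-1/2}\cdot|$. The fourth part names the first of these sets that contains $u_b$. Let $x$ be a prescribed point of $\mathcal B$ in that set. Then \eqref{ellipse} holds with $S=9dC_1M^2\bar S$.
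\end{proof}

\subsection{Proof of the main theorem}

We need a stability result for the Gaussian channel, which is proved in Section \ref{appG}.

\begin{lem}[Near equality in the information bound]\label{lemG}
Let $\mathcal A\subset\mathcal A^*$ be $\sigma$-fields, let $X\in\R^D$ be bounded, and let $Z$ be standard Gaussian and independent of $(X,\mathcal A^*)$. Let $X_0$ and a bounded matrix $\Sigma\ge0$ be $\mathcal A^*$-measurable, with $\E[(X-X_0)(X-X_0)^T|\Sigma]\le\Sigma+\beta I$ for some $\beta\ge0$. Put $\hat X=X_0+\Sigma(I+\Sigma)^{-1}(X+Z-X_0)$ and
\[
\gamma=\MI(X;X+Z|\mathcal A)+\tfrac12\E\log\det(I+\Sigma)+\tfrac12D\beta-2\,\MI(X;X+Z|\mathcal A^*).
\]
Then $\gamma\ge0$ and $\E|\hat X-\E(X|\mathcal A,X+Z)|^2\le C(D)(\gamma+\sqrt\gamma)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an integer $T\ge1$ and $\kappa\in(0,1)$. Apply Lemma \ref{lemside}, with $\ell$ large and in particular $\ell\ge\max(M^2,T/\kappa)$. Constants $C$ do not depend on $T,\kappa,M,\ell$, and constants $C_T$ may also depend on $T$. With these parameters fixed, $o(1)$ denotes a quantity that vanishes when $n\to\infty$ and then $\ep\to0$. We may ignore the finitely many initial blocks in which $\rho^b>\ep^2$.

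\emph{Step 1: a Kalman filter on each block.}
Let $b=j\ell$ and $b\le k\le b+\ell$, and let $x,S,\xi$ be as in Lemma \ref{lemside}. Write $\bar x_p=f^{p-b}(x)$, $\bar J_p=J_{p-b}(x)$ and
\[
W_k=(S^{-1}+Q_{k-b}(x))^{-1},\qquad W_k'=(P_b(u)^{-1}+Q_{k-b}(x))^{-1}.
\]
Then $W'_k\le W_k$, and $\bar J_kW_k'\bar J_k^T=R_{k-b}(x,P_b(u))=P_k(u)+o(1)$. Define the estimates
\[
\hat\xi_k=\ep^{-1}W_k\sum_{p=b+1}^k\bar J_p^TH^T(Y_p-H\bar x_p),\qquad\hat u_{p|k}=\bar x_p+\ep\bar J_p\hat\xi_k .
\]
Since $u_p=\bar x_p+\ep\bar J_p\xi+O(\ep^2)$,
\[
\hat\xi_k-\xi=-W_kS^{-1}\xi+W_k\sum_{p=b+1}^k\bar J_p^TH^TZ_p+o(1).
\]
Given $u$, the second moment matrix of this vector is $W_k-W_kS^{-1}(S-\xi\xi^T)S^{-1}W_k+o(1)$. Since $P_b\le S/2$, we have $W_kS^{-1}W_k\le2(W_k-W_k')$. In coordinates where $S=I$, this follows from $(1+z)^{-2}\le2[(1+z)^{-1}-(2+z)^{-1}]$ for $z\ge0$. Therefore
\begin{equation}\label{risk}
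W_k-2(W_k-W_k')-o(1)\le\E[(\hat\xi_k-\xi)(\hat\xi_k-\xi)^T|u]\le W_k+o(1).
\end{equation}

\emph{Step 2: the information balance.}
For $b<k\le b+\ell$, let
\begin{gather*}
a_k=\MI(u;Y_k|\F_{k-1}),\qquad a_k^*=\MI(u;Y_k|\F_{k-1},\Theta_0,\dots,\Theta_j),\\
s_k=\tfrac12\log\frac{\det W_{k-1}}{\det W_k}=\tfrac12\log\det(I+H\bar J_kW_{k-1}\bar J_k^TH^T),
\end{gather*}
and define $s_k'$ in the same way from $W'$. We compare these four quantities.

The $\Theta_j$ are functions of $u$, so $a_k^*\le a_k$. Apply the chain rule to the information that the $Y_k$ and the $\Theta_j$ jointly carry about $u$, taking them in chronological order. With \eqref{cost}, this gives $\Av a_k\le\Av a_k^*+4\kappa+o(1)$.

The Gaussian distribution maximises entropy for given second moments. Applying this to $Y_k-H\hat u_{k|k-1}$ and using \eqref{risk}, we get $a_k^*\le\E s_k+o(1)$.

Next, $s_k'\le s_k$. By \eqref{ellipse} and $\|Q_\ell\|\le C\Gamma^{2\ell}$, the sum of $s_k-s_k'$ over a block is
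\[
\frac12\log\frac{\det(I+Q_\ell(x)S)}{\det(I+Q_\ell(x)P_b)}\le\frac d2\log(CM^2)\le\kappa\ell
\]
for large $\ell$. Finally, $s'_k=\frac12\log(\det\I_k(u)/\det\I_{k-1}(u))+o(1)$. So $\Av\E s_k'=h\Lambda_n+o(1)$ by \eqref{compare}.

Combining these estimates with Proposition \ref{proplow}, we obtain, up to $o(1)$,
\[
h\Lambda_n-2\kappa\le\Av a_k\le\Av a_k^*+4\kappa\le\Av\E s_k+4\kappa\le h\Lambda_n+5\kappa .
\]
This proves \eqref{main2}. It also shows that
\begin{equation}\label{defects}
\text{each of }\ a_k-a_k^*,\ \ \E s_k-a_k^*,\ \ \E(s_k-s_k')\ \text{ is $\ge-o(1)$ and has average $\le7\kappa+o(1)$.}
\end{equation}

\emph{Step 3: the observed components.}
Call $k$ \emph{good} if $b+T\le k\le b+\ell$, and put $i=k-T$. Let $X$, $X_0$, $\hat X$ and $\mathbf J$ be obtained by stacking, over $i<p\le k$, the quantities $Hu_p/\ep$, $H\hat u_{p|i}/\ep$, $H\hat u_{p|k}/\ep$ and $H\bar J_p$, respectively. Let $\Sigma=\mathbf JW_i\mathbf J^T$ and $\Sigma'=\mathbf JW_i'\mathbf J^T$. Since $W_k^{-1}=W_i^{-1}+\mathbf J^T\mathbf J$, we have
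\[
\tfrac12\log\det(I+\Sigma)=\sum_{p=i+1}^ks_p,\qquad\mathbf JW_k\mathbf J^T=I-(I+\Sigma)^{-1},
\]
and likewise for the primed quantities. The Kalman update formula shows that $\hat X$ has the form required in Lemma \ref{lemG}.

Apply that lemma with $\mathcal A=\F_i$ and $\mathcal A^*=\sigma(\F_i,\Theta_0,\dots,\Theta_j)$. By \eqref{risk} we can take $\beta=o(1)$, and then $\gamma=\sum_{p=i+1}^k(a_p+\E s_p-2a_p^*)+o(1)$. By \eqref{defects} and Jensen's inequality, the average over good $k$ of $\E|\hat X-\E(X|\F_k)|^2$ is at most $C_T\sqrt\kappa+o(1)$.

Also,
\[
\tr\mathbf J(W_k-W_k')\mathbf J^T=\tr\big[(I+\Sigma')^{-1}-(I+\Sigma)^{-1}\big]\le\log\frac{\det(I+\Sigma)}{\det(I+\Sigma')},
\]
as one sees by differentiating along the segment from $\Sigma'$ to $\Sigma$. The expectation of the right side has average at most $C_T\kappa+o(1)$.

\emph{Step 4: the unobserved components.}
By \eqref{lindet} and $\|S\|\le CM^2$, we have $\bar J_i^T\bar J_i\le C(1+M^2\rho^{i-b})W_i^{-1}$. Since $\ell\ge M^2$, the quantity $t_k=\E\tr\bar J_iW_i\bar J_i^T$ has average at most $C$ over good $k$.

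Put $\zeta_p=(\hat u_{p|k}-\E(u_p|\F_k))/\ep$ for $i\le p\le k$. By \eqref{fourth}, \eqref{risk} and $W_k\le W_i$, we have $\E|\zeta_i|^2\le C(1+t_k)$. Taylor's formula and \eqref{fourth} give $\zeta_p=J_{p-i}(\bar x_i)\zeta_i+o(1)$ in $L^2$. Apply \eqref{lindet} at $\bar x_i$ to $\zeta_i$, and also to the columns of $\bar J_i(W_k-W_k')^{1/2}$. This yields
\begin{align*}
\E|\zeta_k|^2&\le C\rho^T(1+t_k)+C\,\E|\hat X-\E(X|\F_k)|^2+o(1),\\
\E\tr\bar J_k(W_k-W_k')\bar J_k^T&\le C\rho^Tt_k+C\,\E\tr\mathbf J(W_k-W_k')\mathbf J^T .
\end{align*}
By Step 3, both left sides have average at most $\theta+o(1)$ over good $k$, where $\theta=C\rho^T+C_T\sqrt\kappa$.

By \eqref{risk}, the conditional second moment of $(\hat u_{k|k}-u_k)/\ep$ given $u$ differs from $P_k(u)$ by at most $\tr\bar J_k(W_k-W_k')\bar J_k^T+o(1)$ in norm. Replacing $\hat u_{k|k}$ by $m_k$ changes it by at most $C(\E|\zeta_k|^2)^{1/2}+\E|\zeta_k|^2$ in $L^1$, by \eqref{fourth}. The times that are not good have frequency at most $\kappa$. Their terms in \eqref{main1} are bounded, by \eqref{compare} and \eqref{fourth}. So the average in \eqref{main1} is at most $C(\theta+\sqrt\theta+\kappa)+o(1)$. Letting $\kappa\to0$ and then $T\to\infty$ completes the proof.
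\end{proof}

\subsection{Proofs of the remaining bounds}

As before, let $a_k=\MI(u;Y_k|\F_{k-1})$.

\begin{proof}[Proof of Theorem \ref{dich}]
(a) By \eqref{immse}, $\E|H(m_k-u_k)|^2\le2\ep^2a_k$. The information $\MI(u;Y_0,\dots,Y_n)$ increases as $\ep$ decreases, so \eqref{main2} gives $\Av a_k\le h\Lambda_n+o(1)$ for every fixed $\ep$. This is the first bound. For the second, apply Assumption \ref{det} to $u$ and to a conditionally independent copy of $u$ given $\F_k$. This gives
\[
e_k^{\rm fi}\le C\Big(\rho^k+\sum_{p\le k}\rho^{k-p}\E|H(m_p-u_p)|^2\Big).
\]

(b) The observations can be simulated from observations of the full state with noise level $\ep/\|H\|$. We may therefore assume that $H=I$. By \eqref{immse},
\[
2\ep^2a_k\le\E|u_k-f(m_{k-1})|^2\le e^{2Gh}e_{k-1}^{\rm fi},
\]
and the first claim follows from \eqref{main2}. By \eqref{immse} again, $\MI(u;Y_0,\dots,Y_n)$ is an increasing concave function of $\ep^{-2}$ that vanishes at zero. If it is $o(n)$ for one $\ep$, it is thus $o(n)$ for every $\ep$, and \eqref{main2} gives $\Lambda_n\to0$.
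\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
Given $\F_{k-1}$, each coordinate of $Y_k$ lies in an interval of length $2\ep+\|H\|e^{Gh}\Delta_{k-1}$. Hence $a_k\le d_o\|H\|e^{Gh}\E\Delta_{k-1}/(2\ep)$. As $\Lambda_n$ is bounded, we need only consider those $n$ for which $\Av\E\Delta_k\le C\ep$. For these, $\Av\E|u_k-m_k|\le C\ep$. Apply Proposition \ref{proplow} with $\delta$ fixed, and let $n\to\infty$, $\ep\to0$ and $\kappa\to0$ in this order.
\end{proof}

\section{Bounds for the smoother}\label{secsmoother}

\subsection{Results}

For a regular point $v$, let $\I^s(v)$ be the quadratic form $\sum_{k\ge0}|HJ_k(v)\xi|^2$ on $E^s(v)$. Put $V(v)=\tr\I^s(v)^{-1}$, which is $\infty$ if the form is degenerate. Put $V(v)=0$ if $v$ is not regular or if $E^s(v)=\{0\}$.

\begin{theorem}[Asymptotic error of the smoother]\label{smooth}
Suppose that $q$ is continuous at almost every point. Then for every $H$,
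\[
\liminf_{\ep\to0}\ \ep^{-2}\inf_ne_n^{\rm sm}\ge\E V(u).
\]
Suppose also that $H$ is injective and that, almost surely, $u$ is regular and $\sum_k|J_k(u)\xi|^2=\infty$ for all $\xi\notin E^s(u)$. Then the limit exists and equals $\E V(u)$.
\end{theorem}

If $\dv F<0$ on $\mathcal B$, then $V>0$ at every regular point of $\mathcal B$. The error $e_n^{\rm sm}$ is non-decreasing in $\ep$. So for a dissipative system the smoother fails to concentrate at every noise level, as soon as the regular points have positive probability. One might expect dissipativity alone to be enough, but it is not.

\begin{prop}[Regularity cannot be dropped]\label{counter}
There is a smooth vector field on $\R^3$ with a trapping ball and everywhere negative divergence, and a uniform prior on an open set, such that $e^{\rm sm}_n\to0$ for $H=I$, $h=1$ and all sufficiently small $\ep$.
\end{prop}

We do not know whether such an example exists among the quadratic systems of \cite{PJCB}.

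\subsection{Proofs}

For a regular point $v$, write $E=E^s(v)$ and $s=\dim E$. Let $\Pi$ and $\Pi^\perp$ be the orthogonal projections onto $E$ and $E^\perp$, and let $\varpi$ be a unit $(d-s)$-vector spanning $E^\perp$. We call $v$ \emph{$(\lambda,C_0)$-tempered} if for all $0\le i\le j$,
\begin{equation}\label{temper}
\begin{gathered}
\|J_j\Pi J_i^{-1}\|\le C_0e^{-\lambda(j-i)+\lambda j/8},\qquad\|J_i\Pi^\perp J_j^{-1}\|\le C_0e^{\lambda j/8},\\
\|{\textstyle\bigwedge^{d-s}}(J_jJ_i^{-1})\|\le C_0e^{\lambda i/8}|J_j\varpi|/|J_i\varpi| .
\end{gathered}
\end{equation}
The next lemma is proved in Section \ref{appS}.

\begin{lem}[Approximate stable discs]\label{lemS}
Let $v$ be regular, with $s\ge1$.
\begin{enumerate}
\item[(a)] For every sufficiently small $\lambda>0$, the point $v$ is $(\lambda,C_0)$-tempered for some $C_0$.
\item[(b)] Let $v$ be $(\lambda,C_0)$-tempered. Let $\pi:\R^d\to\R^{d-s}$ have orthonormal rows and satisfy $|\det(\pi|_{J_nE^\perp})|\ge c>0$, and put $\Phi=\pi\circ f^n$. There is a $C^1$ map $\gamma$ from $\{a\in E:|a|\le r_0\}$ into the level set $\{\Phi=\Phi(v)\}$ such that $\gamma(0)=v$, $\Pi(\gamma(a)-v)=a$ and, for $k\le n$,
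\[
\|D(f^k\circ\gamma)(a)-J_k|_E\|\le e^{-\lambda k/2}(C|a|+\eta_n),\qquad
\Big|\frac{\det(D\Phi(\gamma(a))|_{E^\perp})}{\det(D\Phi(v)|_{E^\perp})}-1\Big|\le C|a| .
\]
Here $r_0>0$, $C$ and the sequence $\eta_n\to0$ depend only on $\lambda,C_0,c$ and $f$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{smooth}]
Up to a set of arbitrarily small probability, $\{V>0\}$ is a finite disjoint union of compact sets $A$ of the following kind: $s,\lambda,C_0$ can be taken constant on $A$, and $q$ is positive and continuous at each point of $A$. These sets have disjoint neighbourhoods. It therefore suffices to bound $\int_U\mathcal R\,q$ from below for a neighbourhood $U$ of one such $A$, where $\mathcal R(v)$ is the mean square error of an arbitrary $\F_n$-measurable estimator when $u=v$. As $e^{\rm sm}_n$ is non-increasing in $n$, we may take $n$ large.

Fix a small $\theta>0$. Averaging over a uniformly random $\pi$, we find $c=c(\theta)>0$ and, for each $n$, a single $\pi$ for which the condition of Lemma \ref{lemS}(b) holds on $A$ outside a set of probability $\theta^2$.

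Take a grid of open cubes of diameter less than $r_1\le r_0$. Choose $r_1$ so small that each cube meeting $A$ lies in $U$, and that $q$ varies on it by a factor of at most $1+\theta$. Choose $r_2>0$ so that the points within $2r_2$ of the faces have probability at most $\theta^2$. Let $\chi$ be a smooth function with values in $[0,1]$ that vanishes near the faces and equals $1$ at distance at least $r_2$ from them. Remove the two exceptional sets from $A$, and call the remainder $A'$.

By the coarea formula, Lebesgue measure is an integral of measures $\nu$ on the level sets of the submersion $\Phi$. Let $\mathcal C$ be a connected component of the intersection of a level set with a cube, and suppose that $v\in\mathcal C\cap A'$. The disc $\gamma(\{|a|<r_1\})$ through $v$ is open in the level set, and its boundary lies outside the cube. Hence it contains $\mathcal C$. In the coordinate $a$, the measure $\nu$ has density $|\det(D\Phi(\gamma(a))|_{E^\perp})|^{-1}$. By Lemma \ref{lemS}, if $r_1$ is small and $n$ is large, this density varies on $\mathcal C$ by a factor of at most $1+\theta$. Moreover, the Fisher information for $a$ is at most $\ep^{-2}(\I^s(v)+\theta I)$.

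Give $a$ the prior density proportional to $\chi(\gamma(a))^2$ on $\gamma^{-1}(\mathcal C)$. This density is $C^1$ and compactly supported. It is constant on a ball of radius $r_2/2$, so its Fisher information is at most $C'I$, with $C'$ independent of $n$, $\ep$ and $\mathcal C$. Any estimator $\hat u$ satisfies $|\hat u-\gamma(a)|\ge|\Pi(\hat u-v)-a|$. The van Trees inequality \cite{GL} bounds the Bayes risk for $a$ from below by the trace of the inverse of the sum of the two information matrices. Thus
\[
\int_{\mathcal C}\mathcal R\,q\,d\nu\ge(1+\theta)^{-2}\ep^2\tr\big(\I^s(v)+(\theta+C'\ep^2)I\big)^{-1}\int_{\mathcal C\cap A'}q\,d\nu .
\]
This holds for every $v\in\mathcal C\cap A'$, so we may move the trace inside the last integral. Now sum over the components and integrate over the level sets. The trace is at most $d/\theta$, and $A\setminus A'$ has probability at most $2\theta^2$. We obtain
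\[
\ep^{-2}\int_U\mathcal R\,q\ge(1+\theta)^{-2}\Big(\E\big[1_A(u)\tr(\I^s(u)+(\theta+C'\ep^2)I)^{-1}\big]-2d\theta\Big).
\]
Letting $\ep\to0$ and then $\theta\to0$ proves the lower bound.

For the upper bound, fix $n$, and let $\hat u$ be the least squares estimator over $\mathcal B$ based on $Y_0,\dots,Y_n$. As $H$ is injective, $|\hat u-u|\le C\ep|(Z_0,\dots,Z_n)|$. For $u$ in the interior of $\mathcal B$, the normal equations give
\[
(\hat u-u)/\ep\to M_n^{-1}\sum_{k\le n}J_k^TH^TZ_k,\qquad\text{where }M_n=\I_n(u)-I .
\]
By dominated convergence, $\limsup_{\ep\to0}\ep^{-2}e_n^{\rm sm}\le\E\tr M_n^{-1}$. It remains to let $n\to\infty$ in
\[
\xi^TM_n^{-1}\xi=\max_w(2\xi\cdot w-w^TM_nw).
\]
The maximisers are bounded. Any limit point $w$ of them has $\sup_nw^TM_nw<\infty$, and so lies in $E^s(u)$. Hence the maxima decrease to the maximum of $2\xi\cdot w-\I^s(u)(w)$ over $E^s(u)$. This shows that $\tr M_n^{-1}\downarrow V(u)$.
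\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
We start from an attracting homoclinic loop, a known source of irregular points \cite{OY}. Let $F_0$ be a smooth planar field that equals $(x,-2y)$ on $[0,1]^2$ and equals minus the identity far from the origin. We arrange that the path leaving the square at $(1,y)$, $0\le y\le e^{-4}$, re-enters it at $(y,1)$ one time unit later. Take the initial points $(e^{\tau-a},e^{-2\tau})$ with $2<a<3$ and $0<\tau<1$. The $n$th passage through the square begins at time $T_n=(2^n-1)a+n-\tau$ and lasts $2^na$. During it, $y(t)=e^{-2(t-T_n)}$.

Let $\mathcal K$ be the closure of the union of these forward paths. The average $\bar g$ of $\dv F_0$ over a time interval $[0,T]$ tends to $-1$ uniformly on $\mathcal K$. Fix $T$ such that $\bar g<0$ on $\mathcal K$. We have $\bar g-\dv F_0=F_0\cdot\nabla\psi$, where $\psi=T^{-1}\int_0^T\!\int_0^t(\dv F_0)\circ\Psi_s\,ds\,dt$. Choose a bounded smooth function $g$ that equals $F_0\cdot\nabla\psi$ on $\mathcal K$ and satisfies $\dv F_0+g<0$ everywhere.

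Add a third coordinate with $\dot z=g(x,y)z-\phi(z)$ and $0<z(0)<1$. Here $\phi$ is smooth, odd and non-decreasing, vanishes on a large interval, and has a large slope near infinity. The resulting field has negative divergence, and large balls are trapping. Along our paths, $ze^{-\psi}$ is constant.

We show that the observations determine the initial point. For a candidate $a'\in[2,3]$, let $k_n(a')=\lceil(2^n-1)a'\rceil+n$. Say that $a'$ passes the $n$th test if the second coordinate of $Y_{k_n(a')}$ exceeds $e^{-5}$. For $a'=a$ we have $0\le k_n(a)-T_n\le2$, so $y(k_n(a))\ge e^{-4}$. If $|a'-a|\ge\eta$ and $n\ge n_0(\eta)$, then $k_n(a')$ falls in passage $n$ or $n-1$, at least three time units after its start. In that case $y(k_n(a'))\le e^{-6}$. For a given candidate the tests are independent, and each of these tests errs with probability at most $p$, where $p<1/16$ if $\ep$ is small.

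There are at most $2^{N+1}$ different sequences $(k_n(a'))_{n\le N}$. So the probability that some $a'$ with $|a'-a|\ge\eta$ passes half of the first $N$ tests is at most $2^{2N+1}p^{N/2-n_0}$, which is summable in $N$. The true value eventually passes more than half of them. Hence $a$ is almost surely determined by the observations.

Next, the second coordinates of $e^{2(k_n(a)-(2^n-1)a-n)}Y_{k_n(a)}$ are independent, with mean $e^{-2\tau}$ and bounded variance. They determine $\tau$. Then $z(0)$ is found by averaging the third coordinates of the $Y_k$, multiplied by $e^{-\psi}$. Martingale convergence now gives $e_n^{\rm sm}\to0$.
\end{proof}

\section{Applications}\label{secapp}

We first give a criterion for Assumption \ref{det}, of the kind used in \cite{SS,LSSS}. It also makes the constant in Theorem \ref{main} explicit for small $h$.

\begin{prop}[Frequent observations]\label{propfreq}
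Suppose that for some $c>0$ and all $v,w\in\mathcal B$,
\begin{equation}\label{onesided}
\langle F(v)-F(w),v-w\rangle\le-c|v-w|^2+C|H(v-w)|^2 .
\end{equation}
Then Assumption \ref{det} holds for all small $h$. Moreover, with $C$ independent of $h$,
\begin{equation}\label{law}
\limsup_{\ep\to0}\limsup_{n\to\infty}\big|\ep^{-2}\Av\E|H(m_k-u_k)|^2-2h\Lambda_n\big|\le Ch^2 .
\end{equation}
\end{prop}
\begin{proof}
During a time $h$, the difference of two paths changes by at most $Ch$ times its initial size. Integrating \eqref{onesided} therefore gives, for small $h$,
\[
|v_1-w_1|^2\le(1-ch)|v-w|^2+Ch|H(v-w)|^2 .
\]
Iterating proves Assumption \ref{det}. Differentiating the iterated inequality gives $J_k^TJ_k\le((1-ch)^k+Ch)\I_{k-1}$. So for large $k$ the eigenvalues $\mu_p$ of $HJ_k\I_{k-1}^{-1}J_k^TH^T$ are at most $Ch$. Now
\[
\tr HP_kH^T=\sum_p\frac{\mu_p}{1+\mu_p},\qquad\log\frac{\det\I_k}{\det\I_{k-1}}=\sum_p\log(1+\mu_p),
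\]
and these differ by at most $Ch^2$. The result follows from \eqref{main1} and \eqref{compare}.
\end{proof}

Condition \eqref{onesided} always holds for $H=I$. Consider next $F(v)=-Av-B(v,v)+f_0$, where $\langle Av,v\rangle\ge|v|^2$ and $B$ is a symmetric bilinear map with $\langle B(v,v),v\rangle=0$. Polarisation gives, with $\xi=v-w$,
\[
\langle F(v)-F(w),\xi\rangle=-\langle A\xi,\xi\rangle+\langle B(\xi,\xi),w\rangle .
\]
So \eqref{onesided} holds whenever
\begin{equation}\label{Bcond}
|B(\xi,\xi)|\le C|H\xi||\xi|\qquad\text{for all }\xi\in\R^d .
\end{equation}

\subsection{Application to the Lorenz 63 model}

The classical Lorenz equations are
\[
\dot x=10(y-x),\qquad\dot y=28x-y-xz,\qquad\dot z=xy-\tfrac83z .
\]
After replacing $z$ by $z-38$ they take the above form, with $B(\xi,\xi)=(0,\xi_1\xi_3,-\xi_1\xi_2)$. Thus \eqref{Bcond} holds when only $x$ is observed.

We use the following known facts. The equations have a singular hyperbolic attractor, with an open basin $U$ \cite{Tucker,MPP}. The attractor is the support of an ergodic measure $\mu$ with Lyapunov exponents $\lambda^+>0$, $0$ and $\lambda^-<0$. Time averages of continuous functions converge to their $\mu$-integrals for Lebesgue almost every point of $U$ \cite[Theorems B and C]{APPV}; see also \cite{AM19}. The stable direction extends to a continuous, invariant, uniformly contracted line field near the attractor \cite[Proposition 3.2]{AM17}. We pull this field back to $U$, and write $e^s(v)$ for a unit vector in it.

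\begin{theorem}[Lorenz 63]\label{lorenz}
Suppose that $q$ is continuous almost everywhere.
\begin{enumerate}
\item[(a)] If $\int_Uq>0$, then for every $H$, $h$ and $\ep$, neither $e_n^{\rm sm}$ nor $\Av e_k^{\rm fi}$ tends to zero. As $\ep\to0$, their lower limits in $n$ are at least a positive constant times $\ep^2$.
\item[(b)] If $\int_Uq=1$, then $\Lambda_n\to\lambda^+$. Theorem \ref{main} applies to $H=I$ for every $h$, and to $H=(1,0,0)$ for small $h$. In both cases \eqref{law} holds with $\lambda^+$ in place of $\Lambda_n$. For $H=I$ and every $h$,
\[
\lim_{\ep\to0}\ep^{-2}\lim_{n\to\infty}e_n^{\rm sm}=\E\Big(\sum_{k\ge0}|J_k(u)e^s(u)|^2\Big)^{-1}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $v\in U$ be a point whose time averages converge to $\mu$. We show that $v$ is regular. The growth rate of $e^s(v)$ is the time average of the continuous function $\langle DF\,e^s,e^s\rangle$, so it equals $\lambda^-$. The vector $D\Psi_t(v)F(v)=F(\Psi_tv)$ is bounded. It does not tend to zero, since $\mu$ is not carried by equilibria. In particular, $F(v)$ and $e^s(v)$ are independent. For every $T$, submultiplicativity gives
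\[
\log\|D\Psi_t(v)\|\le T^{-1}\int_0^t\log\|D\Psi_T(\Psi_sv)\|\,ds+O_T(1).
\]
Letting $t\to\infty$ and then $T\to\infty$, we see that every vector has upper growth rate at most $\lambda^+$.

Complete $e^s(v),F(v)$ to a basis. The three upper growth rates are at most $\lambda^-$, $0$ and $\lambda^+$. The sum of these numbers is the constant divergence $-41/3$, which is the growth rate of $\det D\Psi_t$. Hadamard's inequality then forces the three rates to exist and to equal these values. So $v$ is regular, and $E^s(v)=\R e^s(v)$.

If $\xi\notin E^s(v)$, then either $J_k(v)\xi$ grows exponentially, or it is asymptotic to a non-zero multiple of $F(v_k)$. In both cases $\sum_k|J_k(v)\xi|^2=\infty$. All the claims now follow from Lemma \ref{lemLambda}, Theorems \ref{main}, \ref{dich} and \ref{smooth}, and Proposition \ref{propfreq}.
\end{proof}

In case (a) we have $\liminf_n\Lambda_n\ge\lambda^+\int_Uq$, so Theorem \ref{unif} also gives a positive lower bound for uniform noise.

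\subsection{Application to the Lorenz 96 model}

For $d\ge4$, with indices taken modulo $d$, this model is
\[
\dot v^{(i)}=v^{(i-1)}\big(v^{(i+1)}-v^{(i-2)}\big)-v^{(i)}+8 .
\]
Let $H$ be a coordinate projection such that any two unobserved indices are at cyclic distance at least three. Every monomial of $B(\xi,\xi)$ then contains an observed coordinate, so \eqref{Bcond} holds. Consequently Theorem \ref{main} and \eqref{law} hold in every dimension, for every prior density and all small $h$. For $H=I$, Theorem \ref{main} holds for every $h$. In these cases the filter concentrates in time average if and only if $n^{-1}\log^+\|J_n(u)\|\to0$ in probability.

The divergence equals $-d$. So for an almost everywhere continuous prior and any $H$, the smoother fails to concentrate as soon as the regular points have positive probability. We do not prove that this model has a positive Lyapunov exponent, or that its regular points have positive measure.

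\appendix
\section{Appendix}

\subsection{Proof of the reparametrisation lemma}\label{appY}

We use the Yomdin--Gromov algebraic lemma \cite{Gromov,Bur08,BN}. It states that a semialgebraic set $X\subset[-1,1]^m$ of dimension at most $d$ is covered by the images of at most $C$ maps $\psi:\square\to X$ with $\|\psi\|_r\le1$. The constant $C$ depends only on $m$, $r$ and the number and degrees of the polynomials that define $X$.

\begin{proof}[Proof of Lemma \ref{lemY}]
(a) Cover $\square$ by $CL^{d/r}$ open subcubes of side $L^{-1/r}$, and rescale each of them to $\square$. On such a cube $\|D^r\tau\|\le1$. Let $p$ be the Taylor polynomial of $\tau$ of degree $r-1$ at the centre. Then $\tau-p$ and its first $r$ derivatives are bounded by $C$, so our set lies in $\{|p-y|\le C\beta\}$.

The polynomial $p-y$ takes values in a subspace of dimension at most $\binom{d+r-1}d$. We may therefore apply the algebraic lemma to the graph of $(p-y)/(C\beta)$ over this set, with a constant that does not depend on $D$. We get at most $C$ maps $\psi:\square\to\square$ with $\|\psi\|_r\le1$ and $\|p\circ\psi\|_r\le C\beta$. Hence $\|\tau\circ\psi\|_r\le C\beta$. Restricting each $\psi$ to $C\beta^d$ subcubes of side $1/(C\beta)$ and rescaling gives the required maps.

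(b) Cover $\square$ by $CL^{d/(r-1)}$ subcubes on each of which the Taylor polynomial $p$ satisfies $\|D\tau-Dp\|\le1$. In such a cube, $\{\|D\tau\|\le1\}$ is contained in the semialgebraic set $X=\{\|Dp\|\le2\}$. Cover $X$ by at most $C$ images of maps $\psi:\square\to X$ with $\|D\psi\|\le1$. Then $\|D(\tau\circ\psi)\|\le3$, so $\tau(\psi(\square))$ has diameter at most $3\sqrt d$.
\end{proof}

\subsection{Proof of the Gaussian channel lemma}\label{appG}

\begin{proof}[Proof of Lemma \ref{lemG}]
Let $e(s)$ and $e^*(s)$ be the integrands in \eqref{immse} for $\mathcal A$ and $\mathcal A^*$. Put $\bar e(s)=\E\tr\Sigma(I+s\Sigma)^{-1}+D\beta$. Given $\sqrt sX+Z$, the linear estimator with prior mean $X_0$ and prior covariance $\Sigma$ has risk at most $\bar e(s)$. Hence $e^*\le\min(e,\bar e)$. The function $\Delta=e+\bar e-2e^*$ is thus non-negative, and its integral over $[0,1]$ is $2\gamma$. Comparing both estimators with $\E(X|\mathcal A^*,X+Z)$, Pythagoras' theorem gives
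\[
\E|\hat X-\E(X|\mathcal A,X+Z)|^2\le2\Delta(1).
\]

We claim that $e^*(s)\le e^*(1)+C(D)(1-s)$ for $3/4\le s\le1$. The error of the optimal estimator at $s=1$ is $Z-\E(Z|\mathcal A^*,X+Z)$, whose fourth moment is at most $C(D)$. Apply this same estimator to the data $X+Z/\sqrt s$. The $\chi^2$-divergence of $N(0,I/s)$ from $N(0,I)$ is $(1-(1/s-1)^2)^{-D/2}-1\le C(D)(1-s)^2$. The claim follows from the Cauchy--Schwarz inequality.

Since $e$ and $\bar e$ are non-increasing, we get $\Delta(1)\le\Delta(s)+C(D)(1-s)$. Averaging over $[1-\theta,1]$ gives $\Delta(1)\le2\gamma/\theta+C(D)\theta$ for all $0<\theta\le1/4$. Optimising over $\theta$ completes the proof.
\end{proof}

\subsection{Construction of the approximate stable discs}\label{appS}

\begin{proof}[Proof of Lemma \ref{lemS}]
(a) By adding stable vectors to the other basis vectors, we may assume that the latter span $E^\perp$. By Cramer's rule and regularity, the $p$th vector of the basis dual to $(J_ke_p)_p$ has norm $e^{-h\lambda_pk+o(k)}$. So $J_jJ_i^{-1}$ is a sum of $d$ rank one operators, of norms $e^{h\lambda_p(j-i)+o(i+j)}$. This gives the first two bounds in \eqref{temper} for any $\lambda\le h\min_{\lambda_p<0}|\lambda_p|$.

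The exterior power has a similar expansion. Its term corresponding to $\varpi$ has norm $e^{o(i)}|J_j\varpi|/|J_i\varpi|$. Every other term has norm at most $e^{-\lambda(j-i)+o(i+j)}|J_j\varpi|/|J_i\varpi|$. This gives the third bound.

(b) Write nearby paths as $v_j+w_j$, and let $N_i(w)=f(v_i+w)-f(v_i)-Df(v_i)w$. A path with $\Pi w_0=a$ and $\pi w_n=0$ is obtained by solving
\begin{align*}
w_j&=w^s_j-\sum_{i=j}^{n-1}J_j\Pi^\perp J_{i+1}^{-1}N_i(w_i)-J_j\Pi^\perp J_n^{-1}(\pi|_{J_nE^\perp})^{-1}\pi w_n^s,\\
w_j^s&=J_ja+\sum_{i<j}J_j\Pi J_{i+1}^{-1}N_i(w_i),\qquad0\le j\le n .
\end{align*}
Use the norm $\|w\|=\max_je^{\lambda j/2}|w_j|$. We have $|N_i(w)|\le C|w|^2$, $\|DN_i(w)\|\le C|w|$ and $\|(\pi|_{J_nE^\perp})^{-1}\|\le1/c$. By \eqref{temper}, each of the two sums is at most $C(1+j)e^{-7\lambda j/8}\|w\|^2$. The term containing $w_n^s$ is at most $C(1+n)e^{-3\lambda n/4}(|a|+\|w\|^2)$.

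The equation therefore has the form $w=(J_ja)_j+L_na+\mathcal N(w)$. Here $L_n$ is linear with $\|L_n\|\le C(1+n)e^{-\lambda n/4}$, while $\mathcal N(0)=0$ and $\|D\mathcal N(w)\|\le C\|w\|$. For $|a|\le r_0$, the contraction principle gives a solution that is $C^1$ in $a$ and satisfies $\|w\|\le C|a|$. Differentiating the equation shows that $\gamma(a)=v+w_0$ satisfies the first estimate.

For the second, let $\varpi_j=J_j(v)\varpi$ and $\varpi_j'=J_j(\gamma(a))\varpi$, with matrices acting on $(d-s)$-vectors by exterior powers. Then
\[
\varpi'_j-\varpi_j=\sum_{i<j}{\textstyle\bigwedge^{d-s}}(J_jJ_{i+1}^{-1})\big[{\textstyle\bigwedge^{d-s}}Df(v_i+w_i)-{\textstyle\bigwedge^{d-s}}Df(v_i)\big]\varpi_i' .
\]
By \eqref{temper} and $|\varpi_i|\le C|\varpi_{i+1}|$,
\[
\frac{|\varpi_j'-\varpi_j|}{|\varpi_j|}\le C|a|\sum_{i<j}e^{-3\lambda i/8}\frac{|\varpi_i'|}{|\varpi_i|}.
\]
Gr\"onwall's inequality gives $|\varpi_n'-\varpi_n|\le C|a||\varpi_n|$. The two determinants in the statement are $\pi\varpi_n'$ and $\pi\varpi_n$, and $|\pi\varpi_n|\ge c|\varpi_n|$. The second estimate follows.
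\end{proof}

\end{document}
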